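\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The factorization method for inverse obstacle scattering problems with unmodified time domain data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scatterer is characterized by range tests built from physical time dependent waves. For a sound soft obstacle the test uses the far field operator and its commutator with time. This answers a question left open by Cakoni, Haddar and Lechleiter, whose test requires modified incident waves. Without the commutator the test is shown to fail. A second test uses data taken in one small ball over a \emph{finite} time interval. It covers sound soft, sound hard and penetrable obstacles, and it also gives the distance from each interior point to the boundary.

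\noindent AMS: 35R30, 35L05, 35P25
\end{abstract}

\section{Introduction and statements of the results}

At a fixed frequency, the factorization method of Kirsch \cite{K} decides whether a point lies in an obstacle. One checks whether an explicit function belongs to the range of the square root of an operator made from the data. The known time domain versions use waves other than the physical ones. We give tests of this kind for the physical waves, first with far field data and then with near field data of finite duration.

Throughout, $D\subset\R^3$ is a nonempty bounded open set with smooth boundary and outward unit normal $\nu$, and $\R^3\setminus\overline D$ is connected. Inner products are linear in the first argument, and $|F|=(F^*F)^{1/2}$.

\subsection{Far field data}

Let $D$ be sound soft. A signal $g(t,\theta)$ on $\R\times S^2$ produces the incident wave $\int_{S^2}g(t-\theta\cdot x,\theta)\,d\theta$ and an outgoing scattered wave $u^s$. The \emph{physical far field operator} is
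\[
(\mathcal Fg)(t,\hat x)=\lim_{r\to\infty}r\,u^s(r\hat x,t+r).
\]
Under the transform $\hat g(k)=\int e^{ikt}g(t)\,dt$ it becomes multiplication by the usual far field operator $F(k)$ on $L^2(S^2)$. Given a pulse $\eta\in L^2(\R)$, put
\[
\varphi_z(t,\hat x)=\eta(t+\hat x\cdot z),\qquad e_z(\hat x)=e^{-ik\hat x\cdot z}.
\]
The function $\varphi_z$ is the far field of a spherical wave emitted at $z$, and $\hat\varphi_z=\hat\eta\,e_z$.

Let $\mathcal M$ be the operator whose Fourier multiplier is a family $M(k)\ge0$. Then $\varphi_z\in\Ran\mathcal M^{1/2}$ means that some $h\in L^2(\R\times S^2)$ satisfies $M(k)^{1/2}\hat h(k)=\hat\eta(k)e_z$ for a.e.\ $k$.

\medskip
\noindent{\bf Inverse Problem I.} Construct from $\mathcal F$ alone an operator $\mathcal M\ge0$ such that $\varphi_z\in\Ran\mathcal M^{1/2}$ exactly when $z\in D$.
\medskip

The commutator $[t,\mathcal F]$ is obtained by multiplying the convolution kernel of $\mathcal F$ by time. Its multiplier is $-iF'(k)$. Define
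\[
\mathcal A=|\mathcal F|+[t,\mathcal F]^*[t,\mathcal F],\qquad
A(k)=|F(k)|+F'(k)^*F'(k).
\]

\begin{theorem}\label{T1}
Let $\eta\ne0$, and let $\hat\eta$ have compact support in $\R\setminus\{0\}$. Then, for every $z\in\R^3$,
\[
z\in D\iff\varphi_z\in\Ran\mathcal A^{1/2}.
\]
\end{theorem}

Nothing is assumed about convexity, trapping, or the interior eigenvalues contained in the band of the pulse. The next result shows that the commutator cannot be dropped.

\begin{theorem}\label{T2}
Let $z\in D$, and let $k_*^2$, $k_*>0$, be a Dirichlet eigenvalue of $D$ with an eigenfunction that does not vanish at $z$. Let $\hat\eta$ be continuous and nonzero at $k_*$. If $0\le M(k)\le C|F(k)|$ for a.e.\ $k$ near $k_*$, then $\varphi_z\notin\Ran\mathcal M^{1/2}$.
\end{theorem}

The first eigenvalue of the component containing $z$ always qualifies. The theorem applies to $|F|$, to $|\operatorname{Re}F|+|\operatorname{Im}F|$, and to the symmetric part of $\partial_t\mathcal F$, whose multiplier is $k\operatorname{Im}F=(k^2/4\pi)F^*F$. With a Gaussian pulse, each of these three tests rejects \emph{every} point of $D$.

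For star-shaped obstacles we can also admit pulses of finite duration. Let $S(k)=I+(ik/2\pi)F(k)$ be the scattering matrix. Let $\mathcal Q$ have the multiplier $Q(k)=2\pi i\,S(k)^*S'(k)$, a multiple of the time delay operator.

\begin{proposition}\label{P1}
Suppose that $x\cdot\nu>0$ on $\partial D$. Then $\mathcal Q\ge0$. For every nonzero $\eta\in L^2(\R)$ and every $z\notin\partial D$, one has $z\in D$ if and only if $\varphi_z\in\Ran\mathcal Q^{1/2}$.
\end{proposition}

Cakoni, Haddar and Lechleiter \cite{CHL} obtained a range test from the time derivative of a \emph{modified} far field operator. The modification may be arbitrarily small, but their coercivity argument needs it. Haddar and Liu \cite{HL} extended that approach to impedance obstacles. The case of the physical operator was left open, and we know of no later answer.

At a single frequency, interior eigenvalues are known to make sampling indicators blow up \cite{CCH}. Kirsch and Liu \cite{KL} avoid them by introducing an artificial obstacle. Theorem \ref{T1} needs no such auxiliary object.

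\subsection{Near field data over a finite time interval}

Let $B$ be any open ball with $\overline B\cap\overline D=\emptyset$. We allow four kinds of scatterer.

\begin{itemize}
\item[(S)] $D$ is sound soft.
\item[(H)] $D$ is sound hard.
\item[(P$\pm$)] Waves obey $\rho\,\partial_t^2u=\nabla\cdot\gamma\nabla u$ in $\R^3$. The real symmetric matrix $\gamma$ and the scalar $\rho$ are measurable, bounded and uniformly positive, with $\gamma=I$ and $\rho=1$ outside $D$. Both $\pm(\gamma-I)$ and $\pm(\rho-1)$ are nonnegative. On each closed ball in $D$, at least one of them has a positive lower bound.
\end{itemize}

For real $f\in L^2(B)$, let $u^f$ be the wave with $u^f=0$ and $\partial_tu^f=f$ at $t=0$. Let $u_0^f$ be the corresponding free wave. The data are the operators
\[
K(t)f=(u_0^f-u^f)(t)|_B,\qquad 0<t<T.
\]

\noindent{\bf Inverse Problem II.} Characterize $D$ by a range test that uses $K(t)$ only for $0<t<T$, where $T<\infty$ is fixed.
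\medskip

Put $G_\tau(x)=e^{-\tau|x|}/(4\pi|x|)$. On $L^2(B)$ define
\[
N_\tau=\int_0^Te^{-\tau t}K(t)\,dt,\qquad A_\tau=|N_\tau|+e^{-\tau T},\qquad
\phi_{z,\tau}=G_\tau(\cdot-z)|_B,
\]
and set $I(z,\tau)=(A_\tau^{-1}\phi_{z,\tau},\phi_{z,\tau})$.

\begin{theorem}\label{T3}
Let $Z\subset\R^3\setminus\overline B$ be compact. There is $T_0<\infty$, depending only on $D$, $B$ and $Z$, such that the following holds for each of the four kinds of scatterer, every $T>T_0$ and every $z\in Z$:
\begin{align}
\lim_{\tau\to\infty}\frac1{2\tau}\log I(z,\tau)&=-\dist(z,\partial D)&&\text{if }z\in D,\label{in}\\
\liminf_{\tau\to\infty}\frac1{2\tau}\log I(z,\tau)&\ge\tfrac12\dist(z,D)&&\text{if }z\notin\overline D.\label{out}
\end{align}
Consequently, with $\mathbf A=\bigoplus_{n\ge1}A_n$ on $\ell^2(\mathbb N;L^2(B))$ and $z\in Z\setminus\partial D$,
\begin{equation}\label{range}
z\in D\iff(\phi_{z,n})_{n\ge1}\in\Ran\mathbf A^{1/2}.
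\end{equation}
\end{theorem}

In practice the test has three steps.
\begin{enumerate}
\item[(i)] Record $K(t)$ for $0<t<T$ and form $N_\tau$ for a large $\tau$.
\item[(ii)] Compute an orthonormal basis of eigenfunctions $\psi_j$ of $N_\tau$, with eigenvalues $\lambda_j$.
\item[(iii)] Evaluate $I(z,\tau)=\sum_j(\phi_{z,\tau},\psi_j)^2/(|\lambda_j|+e^{-\tau T})$. It is exponentially small inside $D$ and exponentially large outside $\overline D$.
\end{enumerate}
The kind of scatterer need not be known, and the regularization parameter is fixed by the length of the record.

The time domain linear sampling method \cite{CHLM} gives only a partial characterization of $D$. For penetrable obstacles its analysis also depends on the location of the transmission eigenvalues \cite{CMS}, which play no role in Theorem \ref{T3}.

\subsection{Further remarks and construction of the paper}

Uniqueness from these data is not new. In particular, the boundary control method recovers obstacles from finite time data \cite{O}. The results above concern the existence of range tests, and we do not claim that $T_0$ is optimal.

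The proofs borrow the following from earlier work.
\begin{itemize}
\item Identity \eqref{dil} is the first variation of the scattering matrix under dilation; see Helton and Ralston \cite{HR}.
\item The truncated Laplace transform with a large real parameter comes from Ikehata \cite{I}. So do the energy lower bounds for sound hard and penetrable obstacles, which he uses to find $\dist(B,D)$ from one wave.
\item For the factorization method in coercive elliptic problems, see Gebauer \cite{G}.
\end{itemize}

Section 2 proves Theorems \ref{T1} and \ref{T2} and Proposition \ref{P1}. Section 3 proves Theorem \ref{T3}. Each of the two sections rests on one key lemma, and both lemmas are proved in Section 4.

\section{The factorization method for far field data}

Since $F(-k)g=\overline{F(k)\bar g}$, it suffices to consider $k>0$. For $g\in L^2(S^2)$ let $v_g(x)=\int_{S^2}e^{ik\theta\cdot x}g(\theta)\,d\theta$, so that $v_g(z)=(g,e_z)$. Let $u^s_g$ be the scattered field and $u_g=v_g+u_g^s$. We write $u(\cdot,\theta)$ for the total field of a plane wave, and $\Phi_k(x,z)=e^{ik|x-z|}/(4\pi|x-z|)$.

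Let $G:H^{1/2}(\partial D)\to L^2(S^2)$ send Dirichlet data to the far field of the radiating solution. It is injective by Rellich's lemma, and Green's formula gives
\begin{equation}\label{Gform}
G\psi(\hat x)=\frac1{4\pi}\int_{\partial D}\psi(y)\,\partial_\nu u(y,-\hat x)\,dS(y).
\end{equation}
We use the following known facts.
\begin{itemize}
\item[(a)] $F$ is compact and normal, and $S$ is unitary. With $\Theta g(\theta)=\overline{g(-\theta)}$, reciprocity reads $F^*=\Theta F\Theta$. The fields depend smoothly on $k>0$. See \cite{CK}.
\item[(b)] If $k^2$ is not a Dirichlet eigenvalue of $D$, then $\Ran|F|^{1/2}=\Ran G$. Moreover $e_z\in\Ran G$ if and only if $z\in D$. See \cite[Chapter 1]{KG}.
\item[(c)] Let $M\ge0$ and $L$ be bounded. Then $\phi=M^{1/2}h$ for some $h$ with $\|h\|^2\le C$ if and only if $|(g,\phi)|^2\le C(Mg,g)$ for all $g$. Also $\Ran(M+L^*L)^{1/2}=\Ran M^{1/2}+\Ran L^*$. Both statements follow from \cite{Do}.
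\end{itemize}

\subsection{Two basic identities}

Fix a ball $B_R\supset\overline D$ centred at the origin. Put $U_g=-v_g$ in $D$ and $U_g=u_g^s$ outside $D$. Then $U_g\in H^1(B_R)$, and the jump of $\partial_\nu U_g$ across $\partial D$ is $\partial_\nu u_g$.

\begin{proposition}
For all $k>0$ and $g\in L^2(S^2)$,
\begin{align}
-4\pi(Fg,g)&=\int_{B_R}\big(|\nabla U_g|^2-k^2|U_g|^2\big)\,dx-\int_{\partial B_R}\partial_rU_g\,\overline{U_g}\,dS,\label{en}\\
(kF)'g&=-G\big((x\cdot\nu)\,\partial_\nu u_g\big).\label{dil}
\end{align}
\end{proposition}

\begin{proof}
Green's representation gives $Fg(\hat x)=-(4\pi)^{-1}\int_{\partial D}e^{-ik\hat x\cdot y}\partial_\nu u_g\,dS$. Hence
\[
-4\pi(Fg,g)=\int_{\partial D}\partial_\nu v_g\,\overline{v_g}\,dS-\int_{\partial D}\partial_\nu u^s_g\,\overline{u^s_g}\,dS.
\]
Integration by parts in $D$ and in $B_R\setminus\overline D$ yields \eqref{en}.

For \eqref{dil}, let $w=(k\partial_k-x\cdot\nabla)u_g$, with $g$ held fixed. Then $(\Delta+k^2)w=0$ outside $\overline D$. Since $u_g=0$ on $\partial D$ for all $k$, we have $w=-(x\cdot\nu)\partial_\nu u_g$ there.

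The operator $k\partial_k-x\cdot\nabla$ annihilates every function of $kx$, in particular $v_g$. Outside $B_R$ expand $u_g^s=\sum a_{lm}(k)h_l^{(1)}(k|x|)Y_{lm}$. Then $w=\sum ka'_{lm}(k)h_l^{(1)}(k|x|)Y_{lm}$, so $w$ is radiating. As $kFg=\sum(-i)^{l+1}a_{lm}Y_{lm}$, the far field of $w$ is $(kF)'g$.
\end{proof}

Each $|h_l^{(1)}|$ is decreasing, so the integral over $\partial B_R$ in \eqref{en} has nonpositive real part. Normality gives $|(Fg,g)|\le(|F|g,g)$. Therefore
\begin{equation}\label{gard}
\|\nabla U_g\|^2_{L^2(B_R)}\le4\pi(|F|g,g)+k^2\|U_g\|^2_{L^2(B_R)}.
\end{equation}

We also need a compactness property.

\medskip
\noindent(C) \emph{Let $k_n\to k>0$, and let the fields $U_n=U_{g_n}$ at frequency $k_n$ be bounded in $H^1(B_R)$. Then a subsequence converges weakly in $H^1(B_R)$, strongly in $L^2(B_R)$, and locally smoothly off $\partial D$. The limit $U$ solves the Helmholtz equation off $\partial D$ and is radiating, with far field $\lim F(k_n)g_n$. The jumps of the normal derivatives converge weakly in $H^{-1/2}(\partial D)$.}
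\medskip

This follows from the compact embedding, interior regularity, and Green's representation on a sphere enclosing $\overline D$ inside $B_R$. The last assertion holds because $\Delta U_n$ is bounded in $L^2$ on both sides of $\partial D$.

\subsection{Proof of Theorem \ref{T1}}

The key point is the following estimate, which is uniform across the interior eigenvalues.

\begin{lemma}\label{L1}
{\rm(i)} For every compact $J\subset(0,\infty)$ there is $C$ such that
\[
\|U_g\|^2_{H^1(B_R)}\le C\,(A(k)g,g)\qquad\text{for all }k\in J,\ g\in L^2(S^2).
\]
{\rm(ii)} If $k^2$ is not a Dirichlet eigenvalue of $D$, then $\|U_g\|^2_{H^1(B_R)}\le C_k(|F(k)|g,g)$.
\end{lemma}

Let $z\in D$. By interior regularity and Lemma \ref{L1}(i),
\[
|(g,e_z)|^2=|U_g(z)|^2\le C(A(k)g,g)
\]
uniformly for $k$ in the support of $\hat\eta$. By (c), $e_z=A(k)^{1/2}h_0(k)$ with $\|h_0(k)\|$ bounded there. We may take $h_0(k)=\lim_{\varepsilon\downarrow0}(A(k)+\varepsilon)^{-1/2}e_z$, which is measurable in $k$. Then $\hat h=\hat\eta\,h_0$ is square integrable, and $\varphi_z\in\Ran\mathcal A^{1/2}$.

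Conversely, let $\varphi_z\in\Ran\mathcal A^{1/2}$. The eigenvalues are countable, so $e_z\in\Ran A(k)^{1/2}$ for some $k$ such that $k^2$ is not an eigenvalue. By \eqref{dil} and $Fg=-G(v_g|_{\partial D})$,
\[
\Ran F'\subset\Ran G=\Ran|F|^{1/2}.
\]
By (a), $\Theta$ commutes with $|F|$ and $F'^*=\Theta F'\Theta$. Hence $\Ran F'^*\subset\Ran|F|^{1/2}$ as well. Now (c) gives $\Ran A(k)^{1/2}=\Ran|F|^{1/2}$, and (b) gives $z\in D$. \qed

\subsection{Proof of Theorem \ref{T2}}

Suppose that $k^2$ is not an eigenvalue. Let $V_k$ solve $(\Delta+k^2)V_k=0$ in $D$ with $V_k=\Phi_k(\cdot,z)$ on $\partial D$. We first show that
\begin{equation}\label{low}
e_z=|F|^{1/2}h\quad\Longrightarrow\quad\|h\|^2\ge4\pi|V_k(z)|.
\end{equation}
Let $\mu_j$ be the nonzero eigenvalues of $F$, with orthonormal eigenfunctions $\omega_j$. Put $g_n=\sum_{j\le n}\mu_j^{-1}(e_z,\omega_j)\,\omega_j$. Then $Fg_n\to e_z$. Both $(|F|g_n,g_n)$ and $|v_{g_n}(z)|=|(g_n,e_z)|$ are at most
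\[
\sum_j\frac{|(e_z,\omega_j)|^2}{|\mu_j|}\le\|h\|^2.
\]
By Lemma \ref{L1}(ii) and (C), a subsequence of $U_{g_n}$ converges to some $U\in H^1(B_R)$ with far field $e_z$. Rellich's lemma gives $U=4\pi\Phi_k(\cdot,z)$ outside $D$. The traces on the two sides of $\partial D$ agree, so $U=4\pi V_k$ in $D$. Thus $v_{g_n}(z)\to-4\pi V_k(z)$, which proves \eqref{low}.

Let $p_1,\dots,p_m$ be a real orthonormal basis of the eigenspace of $k_*^2$. By Green's formula, as $k\to k_*$,
\[
(k^2-k_*^2)\int_DV_kp_j\,dx=\int_{\partial D}\Phi_k(\cdot,z)\,\partial_\nu p_j\,dS\longrightarrow p_j(z).
\]
The component of $V_k$ orthogonal to this eigenspace stays bounded in $H^2(D)\subset C(\overline D)$. Therefore
\[
(k^2-k_*^2)V_k(z)\longrightarrow\sum_jp_j(z)^2>0.
\]

Suppose that $M(k)^{1/2}\hat h(k)=\hat\eta(k)e_z$ a.e. By (c), the bound $M\le C|F|$ and \eqref{low}, we get $\|\hat h(k)\|^2\ge c/|k-k_*|$ for a.e.\ $k$ near $k_*$. This is not integrable, so $h\notin L^2$. \qed

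\subsection{Proof of Proposition \ref{P1}}

At infinity,
\[
u_g(r\hat x)\sim\frac{2\pi}{ikr}\big(e^{ikr}Sg(\hat x)-e^{-ikr}g(-\hat x)\big).
\]
Comparing incoming parts shows that $\overline{u_g}=u_{\Theta Sg}$. Since $Q=-S^*(kF)'$, formulas \eqref{Gform} and \eqref{dil} give
\[
(Q(k)g,g)=\frac1{4\pi}\int_{\partial D}(x\cdot\nu)\,|\partial_\nu u_g|^2\,dS.
\]
So $Q\ge0$, and $(Qg,g)$ is comparable to $\|\partial_\nu u_g\|^2_{L^2(\partial D)}$ uniformly in $k$.

If $z\in D$, Green's representation gives $v_g(z)=\int_{\partial D}\Phi_k(z,y)\,\partial_\nu u_g\,dS$. Hence $|(g,e_z)|^2\le C_z(Q(k)g,g)$ for all $k$. As in Subsection 2.2, $\varphi_z\in\Ran\mathcal Q^{1/2}$.

Now let $z\notin\overline D$, and suppose that $e_z\in\Ran Q(k)^{1/2}$ for some $k$. By (c), there is $\psi\in L^2(\partial D)$ with $v_g(z)=\int_{\partial D}\psi\,\partial_\nu u_g\,dS$ for all $g$. This means that
\[
e_z(\hat x)=\int_{\partial D}\psi(y)\,\partial_\nu u(y,-\hat x)\,dS(y).
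\]
The right side is $4\pi$ times the far field of the exterior Poisson integral of $\psi$, which is smooth in $\R^3\setminus\overline D$. By Rellich's lemma this integral equals $\Phi_k(\cdot,z)$ away from $z$. That is impossible, since $\Phi_k(\cdot,z)$ is singular at $z$. \qed

\section{The factorization method over a finite time interval}

All functions in this section are real valued. Let $H\ge0$ be the self-adjoint operator of the scatterer, defined by its quadratic form. In the penetrable case it acts in $L^2(\R^3,\rho\,dx)$. Then $u^f(t)=H^{-1/2}\sin(tH^{1/2})f$, so $K(t)$ is self-adjoint and $\|K(t)\|\le2t$.

For $f\in L^2(B)$ put $v=G_\tau*f$ and $w=(H+\tau^2)^{-1}f$. Then
\[
N_\tau^\infty f:=\int_0^\infty e^{-\tau t}K(t)f\,dt=(v-w)|_B,
\]
and for $\tau\ge\max(8T,3)$,
\begin{equation}\label{tail}
\|N_\tau-N_\tau^\infty\|\le2e^{-\tau T}(T\tau^{-1}+\tau^{-2})\le\tfrac12e^{-\tau T}.
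\end{equation}
Let $s=1$ in cases (S) and (P$+$), and $s=-1$ in cases (H) and (P$-$). Write $d(x)=\dist(x,D)$ and $D_\varepsilon=\{d<\varepsilon\}$.

\subsection{A basic inequality}

\begin{proposition}\label{P3}
One has $sN_\tau^\infty\ge0$. Let $U$ be a ball with $\overline U\subset D$, and let $0<\varepsilon<\dist(D,B)$. There are $c,C>0$ such that, for all $\tau\ge1$ and $f\in L^2(B)$,
\[
c\min\big(\|v\|^2_{L^2(U)},\|\nabla v\|^2_{L^2(U)}\big)\le s(N^\infty_\tau f,f)\le C\|v\|^2_{L^2(D_\varepsilon)}.
\]
\end{proposition}

\begin{proof}
Put $E_X(\phi)=\int_X(|\nabla\phi|^2+\tau^2\phi^2)\,dx$, $E=E_{\R^3}$ and $Y=E_{D_{\varepsilon/2}}(v)$. Since $(\Delta-\tau^2)v=0$ in $D_\varepsilon$, we have $E(\zeta v)=\int|\nabla\zeta|^2v^2$ for $\zeta\in C_0^\infty(D_\varepsilon)$. Hence $Y\le C\|v\|^2_{L^2(D_\varepsilon)}$, and for the upper bound it suffices to prove $s(N_\tau^\infty f,f)\le CY$.

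Fix $\chi\in C_0^\infty(D_{\varepsilon/2})$ equal to $1$ near $\overline D$. We use two variational facts. First, $(f,w)$ is the maximum over $\phi$ of $2(f,\phi)$ minus the form of $H+\tau^2$ at $\phi$. Second, $2(f,\phi)-E(\phi)=(f,v)-E(\phi-v)$.

\emph{Case} (S). Here $(N_\tau^\infty f,f)=\min E(\phi-v)$, taken over $\phi\in H^1(\R^3)$ vanishing in $D$. This is at least $E_D(v)$. The choice $\phi=(1-\chi)v$ shows that it is at most $CY$.

\emph{Cases} (P$\pm$). Here
\[
(N^\infty_\tau f,f)=\min_{\phi\in H^1(\R^3)}\Big\{E(\phi-v)+\int_D\big((\gamma-I)\nabla\phi\cdot\nabla\phi+\tau^2(\rho-1)\phi^2\big)\,dx\Big\}.
\]
The choice $\phi=v$ gives the upper bound in (P$+$), and the sign and the lower bound in (P$-$). For $\kappa>-1$ one has the pointwise inequality
\[
|a-b|^2+\kappa|a|^2\ge\frac\kappa{1+\kappa}|b|^2.
\]
With $\kappa>0$ on $U$ it gives the lower bound in (P$+$). With a constant $\kappa\in(-1,0)$ such that $\gamma\ge(1+\kappa)I$ and $\rho\ge1+\kappa$, it gives the upper bound in (P$-$).

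\emph{Case} (H). Let $\Omega=\R^3\setminus\overline D$ and $X=-(N_\tau^\infty f,f)=(f,w-v)$. We have $E_\Omega(w)=(f,w)$ and $E_\Omega(w,v)=(f,v)=E(v)$. These give
\[
X=E_D(v)+E_\Omega(w-v),
\]
and hence the sign and the lower bound. Testing the equation for $v$ with $(1-\chi)w$ gives $X=-E_\Omega(v,\chi w)$. Writing $w=v+(w-v)$, we find $X\le CY^{1/2}(Y^{1/2}+X^{1/2})$. Thus $X\le CY$.
\end{proof}

By \eqref{tail}, $sN_\tau\ge-\frac12e^{-\tau T}$, and so $sN_\tau\le|N_\tau|\le sN_\tau+e^{-\tau T}$. Consequently, for large $\tau$,
\begin{equation}\label{comp}
sN_\tau^\infty+\tfrac12e^{-\tau T}\le A_\tau\le sN_\tau^\infty+\tfrac52e^{-\tau T}.
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

Since $(f,\phi_{z,\tau})=v(z)$, we have
\begin{equation}\label{sup}
I(z,\tau)=\sup_{f\ne0}\frac{v(z)^2}{(A_\tau f,f)}.
\end{equation}

\emph{The upper bound.} Let $z\in D$, and let $U$ be the ball with centre $z$ and radius $r<\dist(z,\partial D)$. The mean of $v$ over the sphere $|x-z|=\sigma\le r$ is $v(z)\sinh(\tau\sigma)/(\tau\sigma)$. Integrating $v$ and its radial derivative over $U$, we get for large $\tau$
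\[
|v(z)|\le C\tau^2e^{-\tau r}\min\big(\|v\|_{L^2(U)},\|\nabla v\|_{L^2(U)}\big).
\]
Proposition \ref{P3}, \eqref{comp} and \eqref{sup} yield $I(z,\tau)\le C\tau^4e^{-2\tau r}$. Hence, for every $T>0$,
\begin{equation}\label{up}
\limsup_{\tau\to\infty}\frac1{2\tau}\log I(z,\tau)\le-\dist(z,\partial D).
\end{equation}

\emph{The lower bound.} Let $O\supset B$ be a bounded connected open set, and let $\Sigma\subset O$ be compact. There are $\vartheta\in(0,1)$ and $C$, \emph{independent of} $\tau$, such that every bounded solution of $(\Delta-\tau^2)W=0$ in $O$ satisfies
\begin{equation}\label{prop}
\sup_\Sigma|W|\le C\,\|W\|_{L^2(B)}^{\vartheta}\,\big(\sup_O|W|\big)^{1-\vartheta}.
\end{equation}
This is the standard propagation of smallness for harmonic functions \cite{ARRV}, applied to $W(x)\cos(\tau x_4)$ in $O\times(-1,1)\subset\R^4$.

\begin{lemma}\label{L2}
Suppose that $\overline O$ is disjoint from $\overline D\cup\{z\}$, and let $y\in\Sigma$. If $\vartheta T>2\max\{|y-z|,d(y)\}$, then
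\[
\liminf_{\tau\to\infty}\frac1{2\tau}\log I(z,\tau)\ge d(y)-|y-z|.
\]
\end{lemma}

It remains to choose $O$, $\Sigma$ and $y$. By the tubular neighbourhood theorem, we can fix $r_0>0$ with these properties:
\begin{itemize}
\item $d(x+\sigma\nu(x))=\sigma$ for $x\in\partial D$ and $0\le\sigma\le2r_0$;
\item the set $\{d>\sigma\}$ is connected for $0\le\sigma\le2r_0$;
\item $d>2r_0$ on $\overline B$.
\end{itemize}
Let $B_*$ be an open ball containing the closed $3r_0$-neighbourhood of $D\cup B\cup Z$. Let $\delta(z)$ be the signed distance from $z$ to $\partial D$, negative in $D$.

First suppose that $\delta(z)\le r_0$. A nearest point $x\in\partial D$ satisfies $z=x+\delta(z)\nu(x)$. Take
\[
y=x+2r_0\nu(x),\qquad\Sigma=\{d=2r_0\},\qquad O=B_*\cap\{d>3r_0/2\}.
\]
Then $d(y)-|y-z|=\delta(z)$, and neither $O$ nor $\Sigma$ depends on $z$.

Next let $z_0$ belong to the compact set $Z_1=Z\cap\{\delta\ge r_0\}$. Choose $a\in(0,r_0/16)$ with $2a<\dist(z_0,B)$, and a point $y$ with $|y-z_0|=3a$. Take
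\[
\Sigma=\{y\},\qquad O=\big(B_*\cap\{d>r_0/2\}\big)\setminus\{|x-z_0|\le2a\}.
\]
The set $O$ is connected. For $z\in Z_1$ with $|z-z_0|<a$ we have
\[
d(y)-|y-z|\ge\delta(z)-8a\ge\delta(z)/2.
\]
Finitely many such neighbourhoods cover $Z_1$.

Only finitely many exponents $\vartheta$ occur, and $|y-z|$ and $d(y)$ are bounded. So one $T_0=T_0(D,B,Z)$ makes Lemma \ref{L2} applicable to all $z\in Z$ when $T>T_0$. Together with \eqref{up}, this proves \eqref{in} and \eqref{out}.

Finally, $(\phi_{z,n})_{n\ge1}\in\Ran\mathbf A^{1/2}$ if and only if $\sum_nI(z,n)<\infty$. This proves \eqref{range}. \qed

\section{Proof of Lemmas \ref{L1} and \ref{L2}}

\subsection{Proof of Lemma \ref{L1}}

By \eqref{gard}, it is enough to bound $\|U_g\|_{L^2(B_R)}$. Suppose that (i) fails. Then there are $k_n\to k\in J$ and $g_n$ with
\[
\|U_n\|_{L^2(B_R)}=1,\qquad(A(k_n)g_n,g_n)\to0.
\]
Since $\|Fg\|^2\le\|F\|\,(|F|g,g)$, both $F(k_n)g_n$ and $F'(k_n)g_n$ tend to zero.

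By \eqref{gard} the $U_n$ are bounded in $H^1(B_R)$, so (C) applies. The limit $U$ has $L^2(B_R)$ norm one and zero far field. By Rellich's lemma and the connectedness of the exterior, $U=0$ outside $D$. Thus $p=U|_D\in H_0^1(D)$ is a nonzero Dirichlet eigenfunction with eigenvalue $k^2$. The same argument at a fixed $k$, which has not used $F'$, already proves (ii).

By (C), $\partial_\nu u_{g_n}\to-\partial_\nu p$ weakly in $H^{-1/2}(\partial D)$. The functions $\partial_\nu u(\cdot,-\hat x)$ at frequency $k_n$ converge in $C^\infty(\partial D)$, uniformly in $\hat x$. We may therefore pass to the limit in \eqref{dil}, written with \eqref{Gform}. Its left side $F(k_n)g_n+k_nF'(k_n)g_n$ tends to zero, so
\[
G\big((x\cdot\nu)\,\partial_\nu p\big)=0.
\]
Since $G$ is injective, $(x\cdot\nu)\,\partial_\nu p=0$ on $\partial D$. This contradicts Rellich's identity
\[
\int_{\partial D}(x\cdot\nu)\,|\partial_\nu p|^2\,dS=2k^2\int_D|p|^2\,dx>0,
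\]
which holds whatever the sign of $x\cdot\nu$. \qed

\subsection{Proof of Lemma \ref{L2}}

Take $\varepsilon>0$ so small that $\overline{D_\varepsilon}\cap\overline O=\emptyset$. Below, $c$ and $C$ may depend on $\varepsilon$, $y$ and $z$, but not on $\tau$. Define $L:L^2(B)\to L^2(D_\varepsilon)$ by $Lf=(G_\tau*f)|_{D_\varepsilon}$. Then $L^*\psi=(G_\tau*\psi)|_B$.

By Proposition \ref{P3} and \eqref{comp}, $A_\tau\le C(L^*L+e^{-\tau T})$. Put
\[
g=(L^*L+e^{-\tau T})^{-1}\phi_{z,\tau},\qquad\psi=Lg,\qquad m^2=(g,\phi_{z,\tau}),
\]
with $m\ge0$. Then $I(z,\tau)\ge cm^2$ and $m^2=\|\psi\|^2+e^{-\tau T}\|g\|^2$.

Consider $W=G_\tau(\cdot-z)-G_\tau*\psi$. It solves $(\Delta-\tau^2)W=0$ in $O$, and $\sup_O|W|\le C(1+m)$. On $B$ it equals $\phi_{z,\tau}-L^*Lg=e^{-\tau T}g$, so $\|W\|_{L^2(B)}\le me^{-\tau T/2}$. By \eqref{prop},
\[
|W(y)|\le C(1+m)\,e^{-\vartheta T\tau/2}.
\]
On the other hand, $G_\tau(y-z)\ge ce^{-\tau|y-z|}$ and $|(G_\tau*\psi)(y)|\le Cme^{-\tau(d(y)-\varepsilon)}$. Therefore
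\[
ce^{-\tau|y-z|}\le Cm\,e^{-\tau(d(y)-\varepsilon)}+C(1+m)\,e^{-\vartheta T\tau/2}.
\]
Since $\vartheta T/2>|y-z|$, the term $Ce^{-\vartheta T\tau/2}$ is absorbed by the left side for large $\tau$. Since $\vartheta T/2>d(y)$, the term $Cme^{-\vartheta T\tau/2}$ is dominated by the first term on the right. We obtain
\[
m\ge c\,e^{\tau(d(y)-|y-z|-\varepsilon)}.
\]
The exponent $\vartheta$ does not depend on $\varepsilon$, so we may let $\varepsilon\to0$ after taking the lower limit in $\tau$. \qed

\section{Conclusion and further problems}

The physical far field operator of a sound soft obstacle admits an exact range test. Interior eigenvalues defeat the operators dominated by $|\mathcal F|$, and one commutator with time repairs this. A record of finite length in one small ball also admits a range test, for sound soft, sound hard and penetrable obstacles alike.

The following questions are not settled here.
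\begin{itemize}
\item Does Theorem \ref{T1} hold for pulses of finite duration and arbitrary obstacles? It would suffice to bound the constant in Lemma \ref{L1} polynomially at both ends of the frequency axis.
\item How small can $T_0$ be? Our value comes from the exponent in \eqref{prop}, not from travel times.
\item Is there a test like \eqref{range} when sound soft and sound hard components occur together? In that case $N_\tau^\infty$ has no sign.
\end{itemize}

\end{document}
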